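\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dp}{{\rm Diff}_{p1}(\C^2,0)}
\newcommand{\Dt}{{\rm Diff}_{tp1}(\C^2,0)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Multisummability of unfoldings: a short proof]{A short proof of the
multisummability of unfoldings of tangent to the identity diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Rib\'on proved that the infinitesimal generator, the Fatou coordinates and the
\'Ecalle--Voronin invariants of an unfolding of a tangent to the identity
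diffeomorphism are multisummable in the parameter. He deduced an isolated zeros
theorem for analytic conjugacy. We give a short self-contained proof of these
results, with the same levels and the same singular directions.

We continue one solution of a normal form in complex time along a thickened
broken line. On that domain a contraction solves the Abel equation, and a single
residue formula gives the exponential and the asymptotic estimates.

\section{Introduction}
Let $\Dp$ be the set of germs of biholomorphisms
\[ \varphi(x,y)=(x,y+f(x,y)),\qquad f(0,y)=\alpha y^{\nu+1}+O(y^{\nu+2}),
\quad \alpha\ne0,\ \nu\ge1 . \]
Such a germ is the time one map of a unique nilpotent formal vector field
\[ \log\varphi=\Big(\sum_{b\ge0}\hat g_b(y)x^b\Big)\frac{\partial}{\partial y}, \]
which diverges in general. A substitution $x\mapsto x^k$ turns every component of
the fixed point set into a graph $y=\gamma(x)$. We write $\Dt$ for the unfoldings
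with this property and, as in \cite{Rib}, we state summability for them.

Let $L_j$, $j\in\Z/2\nu\Z$, be the petals of $\varphi_{|x=0}$. The levels
$e_1<\dots<e_q$ and the finite sets of directions $\Xi_1,\dots,\Xi_q$ are defined
by residues in Definition \ref{def:levels}. They are those of
\cite[\S4.1]{Rib}. Our purpose is to reprove the main result of that paper.

\begin{teo}[Rib\'on]\label{teo:main}
Let $\varphi\in\Dt$.
\begin{itemize}
\item[(a)] Every $\hat g_b$ is $\nu$-summable. Its sum $g_{j,b}$ in the direction
of $L_j$ extends holomorphically to $L_j$.
\item[(b)] The series $\sum_b g_{j,b}(y)x^b$ is $(e_1,\dots,e_q)$-summable in $x$,
uniformly on compact subsets of $L_j$. Its singular directions of level $e_l$
belong to $\Xi_l$.
\item[(c)] Each of its sums $g_j$ defines a Lavaurs vector field
$g_j\,\partial/\partial y$. That is, $g_j=1/\partial_y\psi_j$, where
$\psi_j\circ\varphi=\psi_j+1$, and $\psi_j$ continues along a strip ending at
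fixed points, on which it differs by a bounded function from the time of a
normal form.
\item[(d)] The Fatou coordinates $\psi_j$, normalized to vanish at a base point,
and the Fourier coefficients of the \'Ecalle--Voronin invariants
$\psi_{j+1}\circ\psi_j^{-1}$ are multisummable with the same levels and sets
$\Xi_l$.
\end{itemize}
\end{teo}

Fatou coordinates for perturbed parabolic points go back to Lavaurs \cite{Lav} and
Shishikura \cite{Shi}, and to Oudkerk \cite{Oud} in higher codimension. They were
used to classify unfoldings in \cite{MRR} and \cite{Mod}. Christopher and Rousseau
\cite{CR} proved the summability of the invariants of generic unfoldings of
codimension one. The only proof of Theorem \ref{teo:main} that we know is the one
in \cite{Rib}. It builds on \cite{Mod} and has three main parts: a study of the
regions of the so-called multi-transversal flows, a quasiconformal construction
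of Fatou coordinates, and a second construction, by H\"ormander's $L^2$
estimates, which identifies the asymptotic expansion with $\log\varphi$.

\subsection{Continuation along broken lines}
We work in the plane of the complex time $t$ of a normal form $X$. Instead of
describing the phase portrait of a real flow, we continue one solution $Y(t)$ of
$X$ for each petal. Its domain is a \emph{corridor}: a broken line, nowhere
horizontal, which turns at heights of order $|x|^{-e_l}$ and whose thickness is
proportional to $|t|$. Three observations then replace the three parts above.
\begin{itemize}
\item Since the corridor is thick and $Y$ is bounded, Cauchy's inequality gives
$Y'=O(1/t)$. Hence $\varphi$ reads $t\mapsto t+1+O(t^{-2})$ on the whole corridor.
\item Such a map is conjugated to $z\mapsto z+1$ by a contraction argument, which
is automatically holomorphic in $x$.
\item The derivative of a bounded function $u$ is controlled by $u(z+1)-u(z)$, up
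to an error exponentially small in the height of its domain (Lemma
\ref{lem:local}). This compares two Fatou coordinates. It also compares a Fatou
coordinate with the truncations of $\log\varphi$.
\end{itemize}

\subsection{Isolated zeros theorem}
We also reprove the application given in \cite{Rib}, in its strong form. Write
$\varphi\sim\eta$ if $\varphi$ and $\eta$ are conjugated by a germ of
biholomorphism that is the identity on $Fix(\varphi)$, and write $\varphi_x$ for
the restriction of $\varphi$ to a fiber.

\begin{teo}[Rib\'on]\label{teo:zeros}
Let $\varphi,\eta\in\Dp$ with $Fix(\varphi)=Fix(\eta)$. Let $x_n\to0$, $x_n\neq0$,
and let $s_n>0$ satisfy $s_n^{\nu}\,|\log|x_n||\to\infty$. Assume that for each $n$
an injective holomorphic map $\kappa_n$ on $B(0,s_n)$ conjugates $\varphi_{x_n}$ to
$\eta_{x_n}$ and fixes the fixed points of $\varphi_{x_n}$. Then $\varphi\sim\eta$.
\end{teo}

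The converse is obvious, and constant $s_n$ gives \cite[Theorem 1.1]{Rib}. The
original proof ends by invoking the classification theorem of \cite{Mod}. Here the
conjugacy is built on an annulus. It extends to the disc because its negative
Laurent coefficients are multisummable and vanish at the points $x_n$.

\subsection{Remarks}
Several ideas are taken from \cite{Rib}: the decomposition into scales, the choice
of a different direction at each level, the use of bounded periodic functions to
obtain exponential smallness, the coefficient estimate of Lemma \ref{lem:coef},
and, in Section \ref{sec:app}, the use of Koebe's theorem and of the growth of
Fourier coefficients. Lemma \ref{lem:sep} belongs to the theory of polynomial
vector fields \cite{DES,BD}. The cotangent kernel is classical \cite{Nor}, and
Fruchard and Sch\"afke \cite{FS} have used fixed point arguments based on a right
inverse of the difference operator. We prove all the dynamical statements we need.
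We quote only classical function theory, the flower theorem, and two general facts
on summability, stated in Subsection \ref{sub:sum}.

\section{Notations and definitions}
The letters $C$ and $c$ denote large and small positive constants, independent of
$x$, which may change from line to line. Until Section \ref{sec:app} we fix
$\varphi\in\Dt$. Thus $f$ is a unit times $\prod_{i=0}^{\nu}(y-\gamma_i(x))$, where
the \emph{roots} $\gamma_i$ vanish at $0$ and may be repeated.

Put $T=-1/(\nu\alpha y^{\nu})$, and follow $\arg T$ continuously around $y=0$. The
$j$-th \emph{axis} is the ray $\arg T=j\pi$. The \emph{petal} $L_j$ consists of the
points of a fixed small disc whose $\varphi_0$-orbit (forward for even $j$,
backward for odd $j$) stays in the disc and tends to $0$ tangentially to that
axis. The convergence is uniform on compact sets, and $L_j$ contains the small
points of every sector
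\[ V_j^\delta=\{|\arg T-j\pi|\le\pi-\delta\},\qquad \delta>0 . \]
We fix a small base point $y_j\in L_j$ on the $j$-th axis.

The \emph{height} of $t\in\C$ is $|\Im t|$. An \emph{$L$-graph} is a curve
$\{\ell(v)+iv:v\in\R\}$, oriented upwards, where $\ell$ is real and $L$-Lipschitz.

\section{Scales}\label{sec:scales}
In this section and the next, $X=X(y)\,\partial/\partial y$ is any holomorphic
vector field such that $X(y)/f$ is a unit with value $1$ at the origin.

Let $\gamma$ be a root and $k\ge1$. In the coordinate $w=(y-\gamma(x))/x^k$,
\begin{equation}\label{eq:scale}
X=x^{e}\,(Q(w)+O(x))\,\frac{\partial}{\partial w},\qquad
e=\sum_{i=0}^{\nu}\min(k,\operatorname{ord}(\gamma_i-\gamma))-k,
\end{equation}
uniformly for bounded $w$. The polynomial $Q$ depends only on $\alpha$ and the
roots. Its zeros are the finite limits of $(\gamma_i-\gamma)/x^k$. If $\deg Q\ge2$,
we call $(\gamma,k)$ a \emph{scale} of \emph{exponent} $e$. Replacing $\gamma$ by a
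root $\gamma+O(x^k)$ only translates $w$. For $k=1$ we have $e=\nu$, and $Q$ has
leading term $\alpha w^{\nu+1}$.

Suppose that $Q=\alpha''w^{n+1}+O(w^{n+2})$ at $w=0$, with $\alpha''\neq0$.
Inspecting each factor $y-\gamma_i$ gives
\begin{equation}\label{eq:neck}
X=\alpha''x^{e}w^{n+1}(1+E)\frac{\partial}{\partial w},\qquad E=O(|w|+|x/w|),
\end{equation}
for small $w$ and $x/w$. If the $n+1$ roots of the form $\gamma+O(x^{k+1})$ all
equal $\gamma$, we call $(\gamma,k)$ \emph{terminal}. In that case
$E=O(|w|+|x|)$ for all small $w$. This happens if $n=0$, and also whenever $k$ is
large. If $n\ge1$, then $(\gamma,k+1)$ is a scale of exponent $e+n$, and its
polynomial has leading term $\alpha''w^{n+1}$.

\begin{defi}\label{def:levels}
A \emph{period} of $Q$ is $2\pi i$ times the sum of the residues of $dw/Q$ over a
set of zeros of $Q$. The \emph{levels} $e_1<\dots<e_q$ are the exponents of the
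scales that have a nonzero period. We put $e_{q+1}=\infty$. A slope $\mu\in\R$ is
\emph{$l$-regular at $\theta$} if the line $e^{ie_l\theta}(\mu+i)\R$ contains no
nonzero period of a scale of exponent $e_l$. Finally, $\Xi_l$ is the set of
directions $\theta$ at which the slope $0$ is not $l$-regular.
\end{defi}

There are finitely many periods, and $e_1\ge\nu$. The periods of $Q$ form a set
symmetric about $0$, because all the residues add up to $0$.

For small $y$ and $x/y$ we have $X(y)=\alpha y^{\nu+1}(1+O(|y|+|x/y|))$. On
$|\arg T-j\pi|<3\pi/2$ we define the time function
\[ t_j(x,y)=T(y_j)+\int_{y_j}^{y}\frac{dy}{X(y)} . \]
Integration along a radius and an arc shows that $t_j/T\to1$ as $(y,x/y)\to0$.
Rouch\'e's theorem, applied in the coordinate $\log T$, gives the next lemma.

\begin{lem}\label{lem:petal}
There is $C_0$ such that $t_j(x,\cdot)$ has a holomorphic inverse $Y_j(x,t)$ on
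\[ C_0\le|t|\le|x|^{-\nu}/C_0,\qquad |\arg t-j\pi|\le\pi . \]
It is a solution of $X$, and $|T(Y_j)/t-1|\le1/10$.
\end{lem}

The difference $d_j=t_{j+1}-t_j$ is a holomorphic function of $x$ alone near $0$,
and $Y_{j+1}(x,t+d_j)=Y_j(x,t)$ in the half-plane $(-1)^j\Im t>0$.

\section{The flow along broken lines}
\subsection{Polynomial vector fields}
Let $Q$ have leading term $\alpha'w^{m+1}$, $m\ge1$. Near $w=\infty$, the function
$\tau=\int_\infty^w dw/Q$ is holomorphic and equivalent to $-1/(m\alpha'w^m)$. So
the solutions of $dW/d\tau=Q(W)$ that tend to $\infty$ as $\tau\to0$ are the $m$
branches of its inverse. We call them \emph{separatrices}. They are holomorphic
for $0<|\tau|<r_Q$ on the Riemann surface of $\log\tau$, and each one is
equivalent to one determination of $(-m\alpha'\tau)^{-1/m}$.

For a monomial, $r_Q=\infty$. Hence we may enlarge $C_0$ so that $2/C_0<r_Q$ for
all scales.

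\begin{lem}\label{lem:sep}
Let $W$ be a separatrix, and let $\Sigma$ be a closed sector of finite opening
that contains no nonzero period. Then $W$ extends holomorphically to $\Sigma$ and
tends to a zero $\zeta$ of $Q$ as $\tau\to\infty$ in $\Sigma$. Write
$Q=\alpha''(w-\zeta)^{n+1}+\cdots$. If $n=0$, then $\Re(\alpha''\tau)<0$ on
$\Sigma$. If $n\ge1$, then $-1/(n\alpha''(W-\zeta)^n)\sim\tau$ uniformly in
$\Sigma$.
\end{lem}
\begin{proof}
Follow $W$ along a ray $\lambda\R^+$ of $\Sigma$, $|\lambda|=1$. The trajectory
comes from $\infty$, so it is not periodic. If it returned to $\infty$, it would
do so at a finite time $s\lambda$ and would form a Jordan curve in the sphere.
Then $s\lambda$ would be a period, by the residue theorem. So the trajectory is
defined for all positive times and does not tend to $\infty$.

Suppose that it accumulates at a point where $Q\ne0$. It then crosses infinitely
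often an arbitrarily short trajectory segment of $i\lambda Q$ through that point.
Two consecutive crossings give a Jordan curve, hence a period
$\lambda(s+i\epsilon)$ with $\epsilon\neq0$ arbitrarily small. This is impossible,
as the periods are finite in number. The limit set is connected, so it is a single
zero $\zeta$.

If $n=0$, convergence gives $\Re(\alpha''\lambda)\le0$. Equality is excluded
because $2\pi i/\alpha''$ is a period. A small disc around $\zeta$ therefore traps
and contracts the trajectories of all nearby directions.

If $n\ge1$, the function $Z=-1/(n\alpha''(W-\zeta)^n)$ satisfies
$dZ/d\tau=1+O(|Z|^{-1/n})$. So $Z\sim\tau$ on the ray. Moreover the inequality
$|Z/\tau-1|<1/4$, once true at a distant point, persists along the ray through that
point.

In both cases $\zeta$ is locally constant in $\lambda$, and the convergence is
locally uniform. We conclude by compactness and connectedness.
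\end{proof}

\subsection{Choice of slopes}
\begin{defi}
A \emph{datum} consists of a short closed arc $U$ of directions, compact intervals
$J_0,\dots,J_q$ with nonempty interior, and a number $R$, such that:
\begin{itemize}
\item $J_l\subset J_0=[-M,M]$, with $M\ge2$ and $R>C_0(M+1)$;
\item for $l\ge1$, every slope in $J_l$ is $l$-regular at every $\theta\in U$.
\end{itemize}
\end{defi}
Statements about a datum are meant for small $x\ne0$ with $\arg x\in U$. Put
\[ L=6M,\qquad N=|x|^{-\nu}/R,\qquad N_l=|x|^{-e_l}/R,\qquad N_{q+1}=\infty . \]
For $v\ge0$, let $J(v)$ equal $J_0$ on $[0,N_1]$ and $J_l$ on $[2N_l,N_{l+1}]$. On
$[N_l,2N_l]$ we interpolate the endpoints linearly. For $1\le l\le q$, let $J^l(v)$
equal $J(v)$ for $v\le2N_l$ and $J_l$ for all larger $v$. Put $J^{q+1}=J$.

\subsection{Continuation of a solution}
\begin{pro}\label{pro:tube}
For each datum and each $j$ there is $l_j\in\{1,\dots,q+1\}$ such that $Y_j$
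extends holomorphically to the tube
\[ \Theta_j=\{(-1)^jv(\mu+i):\ v\ge C_0,\ \mu\in J^{l_j}(v)\} . \]
There $|Y_j|\le C(|t|^{-1/\nu}+|x|)$, and $Y_j$ tends to a root as $v\to\infty$.

The index $l_j$ depends only on $j$, the datum, $\alpha$ and the roots. It does not
change when $U$ or the $J_l$ are shrunk, and $\min(l_j,p+1)$ does not depend on
$J_{p+1},\dots,J_q$.
\end{pro}
\begin{proof}
We use the profile $J$ until Step 2 tells us to stop turning. The tube is swept by
the curves $t=(-1)^jv(\mu(v)+i)$, where $\mu(v)$ is a fixed convex combination of
the endpoints of $J(v)$. On them $v\le|t|\le Lv$ and $|dt/dv|\le L$. It suffices
to continue the solution along these curves. Up to height $N$ this is done by
Lemma \ref{lem:petal}.

Let $(\gamma,k)$ be a scale of exponent $e$ whose polynomial $Q$ has leading term
$\alpha'w^{m+1}$. We say that the solution \emph{enters} this scale if, for some
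$V$, it has been continued up to height $|x|^{-e}/V$ and
\begin{equation}\label{eq:enter}
\Big|\frac{-1}{m\alpha'x^{e}w^{m}\,t}-1\Big|\le\frac13
\qquad\text{for } V|x|^{m-e}\le v\le|x|^{-e}/V .
\end{equation}
By Lemma \ref{lem:petal}, it enters $(\gamma_0,1)$. Assume that it enters
$(\gamma,k)$.

{\bf Step 1.} \emph{Crossing the scale.} Put $\tau=x^et$. By \eqref{eq:enter}, $w$
is a bounded multiple of one determination of $(-m\alpha'\tau)^{-1/m}$, and the
argument of the multiplier is less than $1/m$ in modulus. By connectedness the
determination is the same for all $x$ and $t$. By Montel's theorem and
\eqref{eq:scale}, the functions $w(\tau)$ have limits as $x\to0$, and every limit
is the separatrix $W$ of $Q$ with that determination.

Let $l\ge0$ count the levels that are at most $e$. The sector
\[ \Sigma=\{(-1)^je^{ie\theta}v(\mu+i):\theta\in U,\ \mu\in J_l,\ v>0\} \]
contains no nonzero period of $Q$. This holds by regularity if $e=e_l$, and
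otherwise because $Q$ has no nonzero period. Consider the part of the tube where
$|x|^ev$ stays in a given compact subset of $(0,\infty)$. For small $x$, its image
in the $\tau$-plane lies in $\Sigma$, except possibly where $|x|^ev\le2/R$. But
there $|\tau|\le2(M+1)/R<r_Q$. So $W$ is holomorphic on the whole image, by Lemma
\ref{lem:sep}.

We now use the continuous dependence of solutions on the equation and the initial
value. For every $V'$, the solution continues up to height $V'|x|^{-e}$ when $x$ is
small, and $w-W(\tau)\to0$ uniformly for $1/V\le|x|^ev\le V'$. Let $\zeta$ be the
limit of $W$ in $\Sigma$. By changing the root $\gamma$ we may assume that
$\zeta=0$. We use the notation of \eqref{eq:neck}.

{\bf Step 2.} \emph{The zero is simple.} Its residue is not zero, so $e=e_l$. We
set $l_j=l$, which does not affect the heights treated so far. Above height
$V'|x|^{-e}$ the curves are rays, and $\Re(\alpha''\tau)\le-c|\tau|$ on them. For
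large $V'$, both $w$ and $E$ are small at that height. Then \eqref{eq:neck} gives
$d\log|w|/d|\tau|\le-c/2$. So the solution continues forever, and $w\to0$.

{\bf Step 3.} \emph{The zero is multiple.} Put $Z=-1/(n\alpha''x^ew^n)$, so that
$dZ/dt=1+E$, and put $\epsilon=1/(3L)$. Take $V'$ large, then $x$ small. By Lemma
\ref{lem:sep} and Step 1, $|Z-t|\le\epsilon|t|$ at height $v_0=V'|x|^{-e}$. By
\eqref{eq:neck}, $|E|\le\epsilon$ whenever
\begin{equation}\label{eq:range}
v_0/2\le|Z|\le2L|x|^{-e-n}/V' .
\end{equation}
As long as \eqref{eq:range} holds along a curve, we have
\[ |Z-t|\le\epsilon Lv_0+\epsilon L(v-v_0)=v/3\le|t|/3 . \]
Hence $2v/3\le|Z|\le4Lv/3$, and \eqref{eq:range} cannot fail before height
$|x|^{-e-n}/V'$. The displayed inequality is \eqref{eq:enter} for $(\gamma,k+1)$, so
the solution enters that scale. If $(\gamma,k)$ is terminal, the upper bound in
\eqref{eq:range} is not needed. The solution then continues forever, $w\to0$, and
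we set $l_j=q+1$.

The process ends, since $(\gamma,k)$ is terminal for large $k$. Above height $N$ we
have found $y=O(x)$, which gives the bound on $Y_j$.

Finally, the first separatrix is determined by $j$. Each separatrix determines the
zero $\zeta$ and, through its behavior at infinity in $\Sigma$, the next
separatrix. Shrinking $\Sigma$ changes neither. The intervals $J_{p+1},\dots,J_q$
play no role at exponents below $e_{p+1}$. This proves the assertions on $l_j$.
\end{proof}

\subsection{Corridors}
Let $A$ be large. Write $K(v)=vJ^{l_j}(v)$ for $v\ge0$ and
$K(v)=vJ^{l_{j-1}}(-v)$ for $v\le0$. Put
\[ \ell_-(v)=A+\min K(v),\qquad
\ell_+(v)=\begin{cases}MN&\text{if }|v|\le N,\\ \max K(v)&\text{if }|v|\ge N.\end{cases} \]
The $j$-th \emph{corridor} is
\[ \Omega_j=(-1)^j\{t:\ \ell_-(\Im t)<\Re t<\ell_+(\Im t)\} . \]
It is bounded by two $L$-graphs, and it is swept by their convex combinations. On
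it $|t|\ge(A+|\Im t|)/L$. Its \emph{petal part}, where the height is at most $N$,
lies in the domain of Lemma \ref{lem:petal}. The rest lies in
$\Theta_j\cup\Theta_{j-1}$.

We can enlarge all the $J_l$ slightly and halve $A$, keeping $R$ and the indices
$l_j$. The new corridor contains the discs $B(t,c|t|)$, $t\in\Omega_j$, with $c$
independent of $A$. We call their union the \emph{margin}. Thus \emph{whatever is
constructed on all corridors is also available on their margins}. In particular
the bounded translation $d_{j-1}$ is harmless, and Proposition \ref{pro:tube}
continues $Y_j$ to $\Omega_j$ and its margin. Since $Y_j$ is bounded there,
Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
|f(x,Y_j)|\le C|\partial_tY_j|\le C/|t|\qquad\text{on }\Omega_j .
\end{equation}
The constant $A$ is only a cutoff. We increase it when needed, and shrink $x$
accordingly.

\section{Comparing $\varphi$ with a normal form}
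\subsection{Normal forms}
For a germ $h$ define
\[ \mathcal Ih=\int_y^{y+f}\frac{h}{f}\,dy=\int_0^1\frac{h(x,y+sf)}{u_s}\,ds,
\qquad u_s=\frac{f(x,y+sf)}{f(x,y)} . \]
Here $u_s\equiv1+s\,\partial_yf \pmod f$ is a unit, so $\mathcal Ih$ is holomorphic.
For $k\ge0$,
\begin{equation}\label{eq:graded}
\mathcal I(f^kh)\equiv\lambda_kf^kh \pmod{f^{k+1}},\qquad
\lambda_k=\int_0^1(1+s\,\partial_yf)^{k-1}ds ,
\end{equation}
and $\lambda_k(0,0)=1$. Put $h_0=0$ and $h_{k+1}=h_k+(1-\mathcal Ih_k)/\lambda_k$.
By induction, $\Delta_k=\mathcal Ih_k-1$ and $h_{k+1}-h_k$ belong to $(f^k)$. Also
$h_k(0,0)=1$ for $k\ge1$.

Let $X_k=(f/h_k)\,\partial/\partial y$. By the definition of $\mathcal I$, the map
$\varphi$ sends a point $P$ to $\exp((1+\Delta_k(P))X_k)(P)$. So $\varphi$ and
$\exp X_k$ have the same $k$-jet. The $k$-jet of the logarithm depends only on
that of the map. Therefore
\begin{equation}\label{eq:jets}
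\log\varphi-X_k\ \text{ vanishes at the origin to order greater than }k .
\end{equation}

From now on $X=X_2$. For a fixed $x$ we have $\varphi_x\circ Y_j=Y_j\circ F$, where
\[ F(t)=t+1+\Delta(t),\qquad \Delta(t)=\Delta_2(x,Y_j(x,t)) . \]
By \eqref{eq:cauchy}, $|\Delta(t)|\le C|t|^{-2}$ on $\Omega_j$ and its margin, with
$C$ independent of $A$.

\subsection{Defining Fatou coordinates}
\begin{pro}\label{pro:fatou}
For large $A$ there is a holomorphic function $\Phi$ on $\Omega_j$ such that
$|\Phi(z)-z|\le1/10$, and $\Phi(z+1)=F(\Phi(z))$ whenever $z,z+1\in\Omega_j$.
\end{pro}
\begin{proof}
Let $G$ be holomorphic on $\Omega_j$, with $|G(z)|\le B(A+|\Im z|)^{-2}$. For one of
the $L$-graphs $\Gamma$ that sweep $\Omega_j$, put
\[ I_\Gamma(z)=\frac1{2i}\int_\Gamma G(s)\cot\pi(s-z)\,ds . \]
Define $SG(z)=I_\Gamma(z)$ if $\Gamma$ passes between $z-1$ and $z$, and
$SG(z)=I_\Gamma(z)-G(z)$ if it passes between $z$ and $z+1$. The width of
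$\Omega_j$ at height $v$ is $O(v)$ as $v\to\infty$, so the residue theorem applies.
It shows that $SG$ is well defined and holomorphic on $\Omega_j$. Since $I_\Gamma$
is $1$-periodic,
\[ SG(z+1)-SG(z)=G(z) . \]
We can always take $\Gamma$ through $z-1/2$ or $z+1/2$. The cotangent is then
bounded on $\Gamma$ in terms of $L$ only. Hence $|SG|\le CB/A$.

For $z\in\Omega_j$, both $\Delta$ and $\Delta'$ are at most $C(A+|\Im z|)^{-2}$ on
$B(z,1)$. So for large $A$ the map $u\mapsto S\big(\Delta\circ(Id+u)\big)$ is a
contraction of the ball $\|u\|_\infty\le1/10$ of bounded holomorphic functions on
$\Omega_j$. If $u$ is its fixed point, take $\Phi=Id+u$.
\end{proof}

Using the margin and Rouch\'e's theorem, we get an inverse $\Psi$ of $\Phi$ on
$\Omega_j$ with
\[ \Psi\circ F=\Psi+1,\qquad |\Psi-t|\le1/10,\qquad \Psi'=1+O(1/t) . \]
On the petal part we put
\[ \psi_j(x,y)=\Psi(t_j(x,y))+\text{const}(x),\qquad
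g_j=\frac1{\partial_y\psi_j}=\frac{X(y)}{\Psi'(t_j)} . \]
The equation $\psi_j\circ\varphi=\psi_j+1$ extends these functions to any compact
subset of $L_j$, for small $x$. We choose the constant so that $\psi_j(x,y_j)=0$.
It is a bounded function of $x$.

The corridor is the strip of Theorem \ref{teo:main}(c). Its ends tend to fixed
points, $\psi_j-t_j$ is bounded on it, and $g_j/X(y)\to1$ at the ends.

\subsection{Flatness properties}
\begin{lem}\label{lem:local}
Let $\Gamma$ be an $L$-graph through $z_0-1/2$, and let $1\le H\le\infty$. Suppose
that $u$ is holomorphic, with $|u|\le B$, near the region between $\Gamma$ and
$\Gamma+1$ where $|\Im(z-z_0)|\le H$. Suppose that $|u(z+1)-u(z)|\le\epsilon$ on the
left side of that region. Then
\[ |u'(z_0)|\le C(\epsilon+Be^{-2\pi H}) , \]
where $C$ depends only on $L$.
\end{lem}
\begin{proof}
For finite $H$, integrate over the boundary of the region:
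\[ u'(z_0)=\frac{1}{2\pi i}\oint\frac{\pi^2\,u(z)}{\sin^2\pi(z-z_0)}\,dz . \]
The kernel is $1$-periodic, and it is $O(e^{-2\pi|\Im(z-z_0)|})$ on the boundary.
The two lateral sides together contribute $O(\epsilon)$. The top and the bottom
contribute $O(Be^{-2\pi H})$. For $H=\infty$, pass to the limit.
\end{proof}

\begin{cor}\label{cor:two}
Let $\Psi$ and $\Psi_*$ come from two $j$-th corridors for the same $x$, and let
$t_0$ lie in both petal parts. If an $L$-graph through $t_0$ stays in both
corridors for $|\Im(t-t_0)|\le H$, then
$\Psi_*'(t_0)/\Psi'(t_0)=1+O(e^{-2\pi H})$.
\end{cor}
\begin{proof}
The two continuations of $Y_j$ agree near the graph. So $u=\Psi_*\circ\Phi-Id$ is
bounded and $1$-periodic there. Apply Lemma \ref{lem:local} at $z_0=\Psi(t_0)$, with
$\epsilon=0$, to a translate of the graph.
\end{proof}

Taking $H=\infty$, we see that $\Psi'$ does not change when the corridor is
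enlarged. It follows that \emph{$\psi_j$ is holomorphic in $x$}. Indeed, for $x$
near $x_0$, the corridor of $x_0$ lies in the margin of the corridor of $x$. We can
therefore run the contraction on a fixed domain, and its fixed point is
holomorphic in $x$.

We call two data \emph{$p$-compatible} if they have the same $M$ and $R$ and if,
for $1\le l\le p$, the convex hull of $J_l\cup J_l^*$ is $l$-regular at every
$\theta\in U\cap U^*$.

\begin{pro}\label{pro:flat}
Consider two data, $\arg x\in U\cap U^*$, and a point $t$ of both corridors, of
height at most $\min(N,N^*)/2$. Then
\[ \Psi_*'(t)/\Psi'(t)=1+O(e^{-c/|x|^{\nu}}) . \]
If the data are $p$-compatible, the error is $O(e^{-c/|x|^{e_{p+1}}})$, and it is
$0$ for $p=q$. The same estimates hold for the differences of the functions $g_j$
and $\psi_j$ on compact subsets of $L_j$.
\end{pro}
\begin{proof}
The first estimate is Corollary \ref{cor:two}, applied inside the petal parts.

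For the second, restrict both data to $U\cap U^*$. Then replace both $J_l$ and
$J_l^*$ by their convex hull, for $l\le p$. By Proposition \ref{pro:tube} this
enlarges each corridor, so $\Psi'$ and $\Psi_*'$ do not change. By the same
proposition, the two new corridors coincide up to height $N_{p+1}$. Apply Corollary
\ref{cor:two} with $H=N_{p+1}/2$.

For the last assertion, send the compact set and $y_j$ close to the $j$-th axis by
a fixed iterate of $\varphi$, and integrate.
\end{proof}

\subsection{\'Ecalle--Voronin invariants}
Above a fixed height, the margins of $\Omega_j$ and $\Omega_{j+1}$ both contain the
tube $\Theta_j$. On it $\psi_{j+1}-\psi_j$ is bounded and invariant by $F$. Hence
$\xi_j=\psi_{j+1}\circ\psi_j^{-1}$ extends by periodicity to a half-plane
$(-1)^j\Im z>C$, where $\xi_j-z$ is bounded uniformly in $x$. Thus
\begin{equation}\label{eq:horn}
\xi_j(x,z)=z+\sum_{m\ge0}a_{j,m}(x)\,e^{2\pi i(-1)^jmz},\qquad
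\frac{g_j}{g_{j+1}}=\xi_j'(\psi_j)=1+O(e^{-2\pi|\Im t_j|}) .
\end{equation}

\section{Multisummability of the infinitesimal generator}
\subsection{Multisummable series}\label{sub:sum}
We use the definition of Malgrange and Ramis \cite{MR,RS}. A \emph{multi-direction}
is a tuple $(\theta_1,\dots,\theta_q)$ such that the arcs
$I_l=\{|\theta-\theta_l|\le\pi/(2e_l)\}$ decrease with $l$. Let $I_0$ be the whole
circle.

A \emph{cochain} is a finite family of bounded holomorphic functions on open
sectors at $x=0$, with values in a Banach space. Each function has a \emph{rank}
$p\in\{0,\dots,q\}$, and we require the following.
\begin{itemize}
\item The sectors of rank $p$ cover $I_p$.
\item Two functions of rank at least $p$ differ by $O(e^{-c/|x|^{e_{p+1}}})$ where
both are defined. For $p=q$ this means that they agree.
\end{itemize}
We quote two facts; see \cite{MR,Bal,LR}.
\begin{itemize}
\item[(S1)] (Ramis--Sibuya.) Let finitely many sectors cover a punctured disc.
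Bounded holomorphic functions on them whose differences are $O(e^{-c/|x|^k})$ have
a common asymptotic expansion, of Gevrey order $1/k$, on smaller sectors. In
particular a cochain has an expansion.
\item[(S2)] (Uniqueness.) The function obtained by gluing the members of rank $q$
is determined, as a germ on $I_q$, by the expansion and the multi-direction.
\end{itemize}
The expansion is then said to be \emph{summable} in that multi-direction, and this
function is its \emph{sum}. For $q=0$ summability means convergence. Below,
\emph{multisummable} means summable in every multi-direction with
$\theta_l\notin\Xi_l$ for all $l$.

Holomorphic maps between Banach spaces are locally Lipschitz, so they send
cochains to cochains. Thus multisummability is preserved by algebraic operations,
logarithms, integration in $y$, and composition and local inversion in $y$. It is
also preserved by division by $x$ when the constant term vanishes. We shall use
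the following consequence of (S2) for scalar series.
\begin{itemize}
\item[(Z)] If one sum of a multisummable series vanishes along a sequence
$x_n\to0$ with $\arg x_n\in I_q$, then the series and all its sums vanish.
\end{itemize}
Indeed, the sum of a nonzero series is equivalent to its leading monomial.

\subsection{Fatou coordinates and Lavaurs vector fields}
\begin{pro}\label{pro:multi}
The functions $\psi_j$ and $g_j$, on compact subsets of $L_j$, and the coefficients
$a_{j,m}$ define multisummable series. Near each direction of $I_q$, their sums are
the functions attached to a datum.
\end{pro}
\begin{proof}
Fix a multi-direction with $\theta_l\notin\Xi_l$ for all $l$. Remove from $\R$ the
arguments of the nonzero periods of the scales of exponent $e_l$. Let $D_l$ be the
component of what remains that contains $e_l\theta_l+\pi/2$.

As $\mu$ runs over $\R$, the number $e_l\theta+\arg(\mu+i)$ runs monotonically over
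$(e_l\theta,e_l\theta+\pi)$. If $\theta\in I_l$, the closure of this interval
contains $e_l\theta_l+\pi/2$. So the slopes with
\begin{equation}\label{eq:chamber}
e_l\theta+\arg(\mu+i)\in D_l
\end{equation}
form a nonempty open interval of $l$-regular slopes.

Let $0\le p\le q$ and $\theta\in I_p$. Choose a small arc $U$ around $\theta$, and
intervals $J_l$ that satisfy \eqref{eq:chamber} throughout $U$ for $1\le l\le p$.
For $l>p$ choose any intervals that are $l$-regular throughout $U$. Give this
choice rank $p$. By compactness, finitely many choices of rank $p$ cover $I_p$.
Complete all the choices to data, with common large values of $M$, $R$ and $A$.

Two data of rank at least $p$ are $p$-compatible, because \eqref{eq:chamber} defines
an interval. By Proposition \ref{pro:flat}, the corresponding functions $\psi_j$ and
$g_j$ form cochains. By the first estimate of that proposition, their expansions do
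not depend on the multi-direction.

Finally, $a_{j,m}$ is an integral of $(\xi_j-z)e^{-2\pi i(-1)^jmz}$ over a fixed
horizontal segment of length one. On that segment $\xi_j$ is obtained from $\psi_j$
and $\psi_{j+1}$ by inversion and composition.
\end{proof}

\subsection{The infinitesimal generator}
Let $\sum_b g_{j,b}(y)x^b$ be the expansion of $g_j$. Its coefficients are
holomorphic on $L_j$. To finish the proof of Theorem \ref{teo:main}, it remains to
show that they are the sums of the series $\hat g_b$.

\begin{lem}\label{lem:coef}
Let finitely many fixed sectors cover $0<|x|\le\rho$. Consider holomorphic
functions on them, bounded by $B$, whose differences are at most
$Ce^{-c/|x|^\nu}$. Then the coefficients $F_b$ of their expansion satisfy
\[ |F_b|\le B\rho^{-b}+C_be^{-c/(2\rho^{\nu})}, \]
where $C_b$ is independent of $B$ and $\rho$.
\end{lem}
\begin{proof}
Cut the annulus $\rho'\le|x|\le\rho$ along rays lying in the overlaps. On each
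piece apply Cauchy's theorem to the corresponding function times $x^{-b-1}$. As
$\rho'\to0$, the integrals over the inner arcs add up to $2\pi iF_b$. The outer arcs
give the first term of the bound. The rays carry only the differences, and give the
second.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:main}]
Fix a small $\delta>0$. Take data with common $M>2/\delta$ and $R$ whose arcs cover
the circle. Let $y\in V_j^\delta$ be small and let $|x|\le|y|^2$. Then $t=t_j(x,y)$
lies in the petal part of $\Omega_j$, and $|t|\asymp|y|^{-\nu}=o(N)$. By Proposition
\ref{pro:flat}, the functions $g_j$ of different data differ by
$O(e^{-c/|x|^\nu})$, uniformly in $y$.

Fix $k\ge2$, and let $t^{(k)}$ be a primitive of $dy/X_k(y)$. Since $f$ divides
$h_k-h_2$, we may assume that $t^{(k)}-t_j$ is bounded. On a disc of radius $c|t|$
around $z_0=\Psi(t)$, the function $u=t^{(k)}\circ Y_j\circ\Phi-Id$ is bounded, and
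\[ u(z+1)-u(z)=\Delta_k(x,Y_j(\Phi(z)))=O(|y|^k),\qquad
u'(z_0)=\frac{g_j}{X_k(y)}-1 . \]
Lemma \ref{lem:local}, with $\Gamma$ vertical and $H\asymp|y|^{-\nu}$, gives
$g_j-X_k(y)=O(|y|^k)$. Apply Lemma \ref{lem:coef} to $g_j-X_k(y)$ with $\rho=|y|^2$.
It shows that $g_{j,b}$ differs from the coefficient of $x^b$ in $X_k(y)$ by
$O(|y|^{k-2b})$. Since $k$ is arbitrary, \eqref{eq:jets} shows that $\hat g_b$ is
the asymptotic expansion of $g_{j,b}$ in $V_j^\delta$.

On $V_j^\delta\cap V_{j+1}^\delta$ we have $|\Im t_j|\ge c|y|^{-\nu}$. So
$g_j-g_{j+1}=O(e^{-c/|y|^\nu})$, by \eqref{eq:horn}. Lemma \ref{lem:coef}, again with
$\rho=|y|^2$, gives an estimate of the same form for $g_{j,b}-g_{j+1,b}$.

The sectors $V_j^\delta$ have opening $2(\pi-\delta)/\nu$, and $\delta$ is
arbitrary. Hence $\hat g_b$ is $\nu$-summable, with sum $g_{j,b}$, in every
direction at an angle less than $\pi/(2\nu)$ from the $j$-th axis. Only the $2\nu$
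bisectors of consecutive axes can be singular.
\end{proof}

\begin{rem}
Both summations are unique, so the vector fields $g_j\,\partial/\partial y$ are
determined by $\log\varphi$. In particular they are the sums obtained in
\cite{Rib}.
\end{rem}

\section{Applications}\label{sec:app}
Objects attached to $\eta$ carry a tilde. We write $V_j=V_j^{\pi/4}$. Since
$M\ge2$, the map $t_j$ sends $V_j\cap\{C|x|\le|y|\le c\}$ into the petal part of
$\Omega_j$.

We use the following form of Koebe's distortion theorem. If $\kappa$ is injective
and holomorphic on $B(0,s)$ and $|\gamma|,|y|\le s/2$, then
\begin{equation}\label{eq:koebe}
\kappa(y)-\kappa(\gamma)=\kappa'(\gamma)(y-\gamma)\big(1+O(|y-\gamma|/s)\big).
\end{equation}

\subsection{Action of conjugations on Fatou coordinates}
Assume in this subsection that $\varphi,\eta\in\Dt$ have the same $\alpha$ and the
same roots, counted with multiplicity. Then they have the same levels and sets
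$\Xi_l$. By Proposition \ref{pro:tube}, we can use the same data and the same
corridors for both.

\begin{lem}\label{lem:act}
Fix a datum. Let $s$ be small and let $|x|\le s^2$. Let $\kappa$ be an injective
holomorphic map on $B(0,s)$ that conjugates $\varphi_x$ to $\eta_x$ and fixes the
roots, with $\kappa'(\gamma_0(x))$ close enough to $1$. Then there are numbers
$\beta_j$, with $|\beta_j|\le Cs^{-\nu}$, such that
\[ \tilde\psi_j\circ\kappa=\psi_j+\beta_j\qquad\text{on }
V_j\cap\{C|x|\le|y|\le s/C\} . \]
The constant $C$ is independent of $s$ and $\kappa$. Consequently
\begin{equation}\label{eq:rel}
\tilde a_{j,0}-a_{j,0}=\beta_{j+1}-\beta_j,\qquad
a_{j,m}=\tilde a_{j,m}\,e^{2\pi i(-1)^jm\beta_j}\quad(m\ge1).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:koebe} there is a fixed $\epsilon>0$ such that $\kappa(y)/y$ and
$\kappa'(y)$ are close to $1$ for $C|x|\le|y|\le\epsilon s$. Write
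\[ \kappa^*\Big(\frac{dy}{\tilde X(y)}\Big)-\frac{dy}{X(y)}=\frac hf\,dy , \]
where $h$ is holomorphic. Near a root, $\kappa$ sends the segment $[y,\varphi_x(y)]$
to a path homotopic, in the complement of the root, to the segment
$[\kappa(y),\eta_x(\kappa(y))]$. So
$\mathcal Ih=\tilde\Delta_2\circ\kappa-\Delta_2$, which is divisible by $f$. By
\eqref{eq:graded} with $k=0$, so is $h$.

Thus $h/f$ is holomorphic on $|y|\le\epsilon s$. It is $O(s^{-\nu-1})$ on the
boundary, hence inside. The function $\tilde t_j\circ\kappa-t_j$ is a primitive of
it near the $j$-th axis, and is $O(s^{-\nu})$ at $|y|=\epsilon s$. So it extends to
a holomorphic function $P_j=O(s^{-\nu})$ on the disc $|y|\le\epsilon s$.

Replace $A$ by $C's^{-\nu}$, with $C'$ large. This number is $o(N)$, so we get a
smaller corridor. On it $|Y_j|<\epsilon s$, and $G(t)=t+P_j(Y_j(t))$ takes its
values in the margin of $\Omega_j$. The identities
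\[ \kappa\circ Y_j=\tilde Y_j\circ G,\qquad G\circ F=\tilde F\circ G \]
hold near the real axis, hence everywhere by analytic continuation. So
$\tilde\Psi\circ G\circ\Phi-Id$ is $1$-periodic and $O(s^{-\nu})$. By Lemma
\ref{lem:local} with $H=\infty$, it is constant. This gives $\beta_j$.

On $V_j\cap V_{j+1}$ we obtain $\tilde\xi_j(z+\beta_j)=\xi_j(z)+\beta_{j+1}$.
Comparing Fourier coefficients gives \eqref{eq:rel}.
\end{proof}

\subsection{Proof of the isolated zeros theorem}
We ramify the parameter so that $\varphi,\eta\in\Dt$, and undo the ramification in
Step 5. The hypothesis on $s_n$ is preserved. Shrinking $s_n$ and passing to a
subsequence, we may assume that $s_n\to0$ and that $\arg x_n$ converges.

{\bf Step 1.} \emph{Normalization.} The maps $\kappa_n$ preserve multiplicities, so
$\varphi$ and $\eta$ have the same roots with the same multiplicities.

If there are two distinct roots, then \eqref{eq:koebe} gives
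$\kappa_n'(\gamma_0(x_n))\to1$. Evaluate
$\kappa_n(y+f)-\kappa_n(y)=\tilde f(x_n,\kappa_n(y))$ at $y=|x_n|^{1/2}$. This yields
$\alpha=\tilde\alpha$.

If there is only one root $\gamma$, no ramification was needed. Comparing the first
nonlinear terms at $\gamma$ gives
$\kappa_n'(\gamma(x_n))^\nu\to\alpha/\tilde\alpha$. Along a subsequence
$\kappa_n'(\gamma(x_n))$ has a limit $\rho$. We conjugate $\eta$ by
$y\mapsto\gamma+\rho(y-\gamma)$, which reduces us to $\rho=1$ and
$\alpha=\tilde\alpha$.

Choose finitely many multi-directions $(\theta,\dots,\theta)$, with
$\theta\notin\bigcup_l\Xi_l$, such that the interiors of their arcs $I_q$ cover the
circle. From now on $\psi_j$, $g_j$ and $a_{j,m}$ denote the corresponding sums.
One of these sums is defined at all $x_n$ with $n$ large, and there it comes from a
single datum. So Lemma \ref{lem:act} applies to $\kappa_n$.

{\bf Step 2.} \emph{Matching the invariants.} Add multisummable functions of $x$ to
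$\tilde\psi_1,\dots,\tilde\psi_{2\nu-1}$ so that $\tilde a_{j,0}=a_{j,0}$ for
$0\le j\le2\nu-2$. By \eqref{eq:rel}, the numbers $\beta_j$ attached to $\kappa_n$
then have a common value $b_n=O(s_n^{-\nu})$. We look for a multisummable function
$\beta(x)$ such that
\begin{equation}\label{eq:match}
\tilde\xi_j(z+\beta)=\xi_j(z)+\beta\qquad\text{for all }j .
\end{equation}
By (Z), applied to each Fourier coefficient, it is enough to have \eqref{eq:match}
at the points $x_n$. It then holds for all the sums.

\emph{Case A: some $a_{j,m}$ with $m\ge1$ is not zero.} By \eqref{eq:rel},
$\tilde a_{j,m}$ is not zero either, and
\[ |a_{j,m}/\tilde a_{j,m}|(x_n)=e^{O(s_n^{-\nu})}=|x_n|^{o(1)} . \]
So the two series have the same order in $x$, and their quotient is a multisummable
unit. Write it as $e^{2\pi i(-1)^jm\beta(x)}$. Then $b_n-\beta(x_n)\in\frac1m\Z$.
Passing to a subsequence and adding a constant to $\beta$, we get
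$b_n-\beta(x_n)\in\Z$. Since $\tilde\xi_j$ commutes with $z\mapsto z+1$,
\eqref{eq:match} holds at $x_n$.

\emph{Case B: all $a_{j,m}$ with $m\ge1$ are zero.} By \eqref{eq:rel} and (Z), so are
all $\tilde a_{j,m}$ with $m\geq1$. Every $\beta$ satisfies \eqref{eq:match}. We allow
any multisummable $\beta$ with $\beta(0)=0$, and specify it in Step 5.

{\bf Step 3.} \emph{A conjugacy on an annulus.} On $V_j$ put
$\sigma=\tilde\psi_j^{-1}(\psi_j+\beta)$, which has the form $\tilde Y_j(t_j+O(1))$.
By \eqref{eq:match}, these maps glue to a holomorphic function on an annulus
$C|x|\le|y|\le r$. It conjugates $\varphi_x$ to $\eta_x$, and $|\sigma/y-1|\le1/10$
if $r$ is small and $C$ is large. In Case B the radius $r$ does not depend on
$\beta$. On the circle $|y|=r$, the function $\sigma$ is multisummable.

{\bf Step 4.} \emph{Extension to the disc.} First consider Case B. By
\eqref{eq:horn}, the $\tilde g_j$ glue to a function $\tilde g$ on the annulus. For
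each $b$, the $\tilde g_{j,b}$ glue to a function on a punctured disc. By Theorem
\ref{teo:main}(a) that function is bounded, hence holomorphic at $0$, and its Taylor
series is the coefficient of $x^b$ in $\log\eta$. So the integrals
$\oint_{|y|=r}\tilde g\,y^m\,dy$, $m\ge0$, have expansion zero, and they vanish by
(S2). Thus $\tilde g$ is holomorphic on $B(0,r)$. It vanishes at the roots, by (S2)
again, because $\log\eta$ does.

Now put $k_n=\beta(x_n)-b_n=O(s_n^{-\nu})$. Let $E_n$ be the iterate
$\eta_{x_n}^{k_n}$ in Case A, and the flow of $\tilde g\,\partial/\partial y$ at time
$k_n$ in Case B. On $B(0,3\epsilon s_n)$, the functions $\tilde f$ and, in Case B,
$\tilde g$ are $O((\epsilon s_n)^{\nu+1})$. So the total displacement under $E_n$ is
$O(\epsilon^{\nu+1}s_n)$.

For a small fixed $\epsilon$, it follows that $E_n$ is holomorphic on
$B(0,2\epsilon s_n)$ and fixes the roots. Near the circle $|y|=\epsilon s_n$ it adds
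$k_n$ to each $\tilde\psi_j$. Hence $\sigma(x_n,\cdot)=E_n\circ\kappa_n$ on that
circle. So $\sigma(x_n,\cdot)$ extends holomorphically to $B(0,r)$ and fixes the
roots. In other words, the multisummable functions
\[ \oint_{|y|=r}\sigma\,y^m\,dy\quad(m\ge0),\qquad
\frac1{2\pi i}\oint_{|y|=r}\frac{\sigma\,dy}{y-\gamma_i(x)}-\gamma_i(x) \]
vanish at the points $x_n$. By (Z), all their sums vanish.

Therefore, for all small $x$ and each of our multi-directions, $\sigma(x,\cdot)$
extends to $B(0,r)$, fixes the roots, and conjugates $\varphi_x$ to $\eta_x$. The
maximum principle gives $|\sigma-y|\le r/10$, so $\sigma$ is injective on $B(0,r/2)$.
It also shows that $\sigma(x,\cdot)$ converges uniformly as $x\to0$. The limit is
injective on $B(0,r/2)$, and it does not depend on the multi-direction.

{\bf Step 5.} \emph{Gluing in the parameter.} In Case B, choose a point $y_*$ on the
$0$-th axis with $|y_*|$ much smaller than $r$. Let $y_*'$ be the nearby point with
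$\tilde\psi_0(0,y_*')=\psi_0(0,y_*)$, and take
\[ \beta(x)=\tilde\psi_0(x,y_*')-\psi_0(x,y_*) . \]
Then $\sigma(x,y_*)=y_*'$ for every $x$ and every sum.

Let $\sigma_1$ and $\sigma_2$ be two of our conjugacies at the same value of the
\emph{original} parameter. They may come from different multi-directions, or from
different preimages of that value under the ramification. The map
$\chi=\sigma_1^{-1}\circ\sigma_2$ is injective on $B(0,r/4)$, commutes with
$\varphi_x$, fixes the roots, and tends to the identity as $x\to0$. Lemma
\ref{lem:act}, with $\eta=\varphi$ and $s=r/4$, gives
$\psi_j\circ\chi=\psi_j+\beta_j$. Evaluating at a point of $V_j$ independent of $x$
shows that $\beta_j\to0$.

In Case A, some $a_{j,m}(x)$ with $m\ge1$ is nonzero for all small $x$. Then
\eqref{eq:rel} gives $m\beta_j\in\Z$, so $\beta_j=0$. In Case B we have
$\chi(y_*)=y_*$, so $\beta_0=0$. In both cases $\chi$ is the identity.

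Thus $\sigma$ is a single-valued bounded holomorphic function of $y$ and of the
original parameter $x\ne0$. By Riemann's theorem it extends across $x=0$. The map
$(x,\sigma(x,y))$ is a germ of biholomorphism that conjugates $\varphi$ to $\eta$ and
is the identity on $Fix(\varphi)$. This proves Theorem \ref{teo:zeros}. \qed

\end{document}
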